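\documentclass[prb,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact Tropical Limit for Configurational Geometry with Any Number of Pair Degrees of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For substitutional alloys at constant composition, the nonlinearity of the canonical average is measured by a vector field that depends only on the lattice, the anharmonicity in the structural degree of freedom (ASDF). Tropical limits of its dynamical system have been obtained for one and two structural degrees of freedom (SDFs), but only formally, from truncated cycle expansions. We derive the tropical limit rigorously for equiatomic binary alloys on every periodic lattice with equivalent sites. For any number of pair SDFs of either sign, the spectrum of the lattice determines where the field expands or contracts and by what power, and at weak coupling the whole map is a max-plus polynomial. For one SDF we obtain every branch of the map, and the tropical threshold for absorption at the ordered vertex: the squared least eigenvalue must exceed the coordination number. The key step is an error bound of optimal order for the Krivoglaz--Clapp--Moss formula, uniform over lattices, that needs no lower bound on the spectrum of the interaction.
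\end{abstract}

\maketitle

\section{Introduction}

In a classical discrete system at constant composition, the canonical average maps a many-body interaction to an equilibrium structure. This map is linear for a Gaussian configurational density of states (CDOS), and is nonlinear on real lattices. The ASDF $A(Q)$ measures the nonlinearity at each structure $Q$ without reference to temperature or energy,\cite{bsr} and defines the dynamical system
\begin{equation}
Q_{a+1}=T(Q_a),\qquad T(Q)=Q+A(Q).
\label{ds}
\end{equation}
Simulations on fcc and bcc show a linear region around the disordered state and absorption points at vertices of the configurational polyhedron.\cite{yn}

To relate this behavior to the lattice, Yuge and Ohta\cite{yo} introduced a tropical limit of Eq.~\eqref{ds} for one pair SDF in an equiatomic binary alloy. They found a piecewise linear map with an absorbing plateau and an asymmetric linear region. Sugie and Yuge\cite{sy} extended the construction to two SDFs. Both derivations keep only simple cycles, fit their number by an exponential, and truncate the series. The resulting maps contain free truncation parameters, and the last branch in Ref.~\onlinecite{yo} grows without bound although $|T|\le1$, a discrepancy that its authors note.

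Here we take the tropical limit of the exact map, for any number of pair SDFs. The difficulty is frustration. A frustrated lattice can remain disordered when its interaction matrix has very large negative eigenvalues, far outside the range of the usual convergence criteria for cycle expansions. We prove that in this regime $T$ is given by the Krivoglaz--Clapp--Moss (KCM) formula,\cite{kcm} with an error that is uniform over lattices.

The KCM formula and the related ring approximation\cite{brout} are classical. The rigorous tools known to us assume ferromagnetic couplings,\cite{sakai} small absolute row sums,\cite{dob} a spectrum of width below one,\cite{bb,mr} or negative outliers of controlled total size.\cite{klr} Our estimate concerns the energy and the pair SDFs, rather than mixing, and assumes only that the largest eigenvalue is below one. Theorem~\ref{dis} is this estimate. Theorems~\ref{multi}--\ref{abs} give the tropical limit and its dynamics.

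\section{Derivation and Applications}

\subsection{Preparation for derivation}

We take a periodic lattice in any dimension whose space group acts transitively on the sites. This includes all Bravais lattices as well as hcp, diamond, kagome and pyrochlore. We use tori of $N$ sites with the same large even number of cells along each axis. A matrix is \emph{invariant} if it commutes with the space group. All diagonal entries of an invariant matrix $X$ equal $\tau(X)=N^{-1}\mathrm{tr}X$.

Occupations are described by spins $\sigma_i=\pm1$ with $\sum_i\sigma_i=0$.\cite{gim} The SDFs $\alpha=1,\dots,f$ are disjoint invariant classes of pairs, with adjacency matrices $W_\alpha$, finite coordination numbers $z_\alpha$, and correlations
\begin{equation}
q_\alpha(\sigma)=\sigma^{\mathsf T}W_\alpha\sigma/(Nz_\alpha).
\end{equation}
We write $z=\sum_\alpha z_\alpha$, $Q\cdot Q'=\sum_\alpha z_\alpha Q_\alpha Q'_\alpha$ and $\|Q\|^2=Q\cdot Q$.

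By definition, $T(Q)$ is the canonical average of $q$ under the weight $\exp(q^{\mathsf T}\Gamma^{-1}Q)$. Here $\Gamma$ is the covariance matrix of the CDOS, as in Ref.~\onlinecite{yn} and in the moment expansion of Ref.~\onlinecite{yo}. In the CDOS, products of two and four distinct spins have means $-1/(N-1)$ and $3/[(N-1)(N-3)]$. Thus $q$ has mean $O(1/N)$ and
\[
\Gamma_{\alpha\beta}=2\delta_{\alpha\beta}/(Nz_\alpha)+O(N^{-2}).
\]
Up to a shift of $Q$ by $O(1/N)$, the weight is therefore $\exp(\sigma^{\mathsf T}J\sigma/2)$ with
\begin{equation}
J=\sum_\alpha Q_\alpha W_\alpha .
\end{equation}
Let $\nu$ be the eigenvalue distribution of $J$ at $N\to\infty$, and $\lambda_+$ the top of its support. By Bloch's theorem, the largest eigenvalue on the torus is at most $\lambda_+$ and converges to it. Note that $\int\lambda\,d\nu=0$ and $\int\lambda^2d\nu=\|Q\|^2$.

We next remove the composition constraint. The unconstrained free energy
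\begin{equation}
\psi(Q)=\lim_{N\to\infty}\frac1N\log\Big(2^{-N}\sum_\sigma e^{\sigma^{\mathsf T}J\sigma/2}\Big)
\end{equation}
exists and is convex.\cite{ruelle} The constrained sum has the same limit. To see this, cut the torus into two congruent slabs, which changes the exponent by $o(N)$. Some magnetization $m$ carries at least $1/N$ of the partition function of a slab. Assigning $m$ to one slab and $-m$ to the other satisfies the constraint.

From now on $T(Q)$ denotes any limit point of the constrained averages as $N\to\infty$. By convexity,
\begin{equation}
\psi(Q')\ge\psi(Q)+\tfrac12T(Q)\cdot(Q'-Q).
\label{sub}
\end{equation}
Let $T_N$ be the unconstrained average of $q$ on the torus. For any direction $P$ and any $s>0$, Eq.~\eqref{sub} gives
\begin{equation}
P\cdot T(Q)\le\lim_{N\to\infty}\frac1s\int_0^sP\cdot T_N(Q+s'P)\,ds'.
\label{transfer}
\end{equation}
Letting $s\to0$, we see that bounds on $\pm P\cdot T_N$ whose limits are continuous in $Q$ also hold for $T$. It therefore suffices to estimate $T_N$.

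The configurational polyhedron $\mathcal P$ is the closed convex hull of the limit points of $q(\sigma)$, so $T(Q)\in\mathcal P$. We define
\begin{equation}
E=Q\cdot T(Q),\qquad E_{\max}=\max_{q\in\mathcal P}Q\cdot q .
\end{equation}
The radial component of the ASDF is $Q\cdot A=E-\|Q\|^2$. Jensen's inequality gives $\psi\ge0$. Keeping one term of the partition sum, and setting $Q'=0$ in Eq.~\eqref{sub}, we obtain
\begin{equation}
E_{\max}-2\log2\le2\psi\le E\le E_{\max}\le\lambda_+ .
\label{chain}
\end{equation}

\subsection{Disordered regime}

Fix $0<\delta<1$ and suppose $\lambda_+\le1-\delta$. Constants $C$ depend only on $\delta$. We work on a torus, with $\langle\cdot\rangle$ the unconstrained canonical average, and set
\begin{equation}
R=(1-J)^{-1},\quad B=R-1=JR,\quad g=\tau(B).
\end{equation}
Since $\tau(J)=0$, we also have $g=\tau(J^2R)$. Hence
\[
0\le g\le\lambda_+/\delta,\quad \|R\|,\|B\|\le1/\delta,\quad \tau(B^2)\le g/\delta .
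\]
We first assume $g\le1/64$.

\emph{Entrywise products.} Let $\circ$ denote the entrywise product and $|X|=(X^2)^{1/2}$. For symmetric invariant $F$ and $X$,
\begin{equation}
\|F\circ X\|\le\sqrt{\tau(F^2)\tau(X^2)},\quad
\|F\circ X\|\le\|F\|\,\tau(|X|).
\label{schur}
\end{equation}
The first bound is Cauchy--Schwarz on the row sums. The second is Schur's inequality,\cite{hj} applied to the factorization $X_{ij}=x_i^{\mathsf T}y_j$ through $|X|^{1/2}$, in which $|x_i|^2,|y_j|^2\le\tau(|X|)$.

Split $J=J_1+J_2$, where $J_2$ is the spectral part with eigenvalues below $-1$. From $g=\tau(J^2R)$ we get $\tau(J_1^2)\le2g$ and $\tau(|J_2|)\le2g$. Therefore
\[
|J_{ij}|\le\kappa:=\tau(|J|)\le\sqrt{2g}+2g\le2\sqrt g\le1/4 .
\]
We apply the first bound of Eq.~\eqref{schur} to $J_1$ and the second to $J_2$, and then iterate the second:
\begin{gather}
\omega(F):=\|F\circ J\|\le\sqrt{2g\,\tau(F^2)}+2g\|F\|,
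\label{omega}\\
\|F\circ J^{\circ n}\|\le\omega(F)\,\kappa^{n-1}.
\label{power}
\end{gather}
The norm of $J$, which may be arbitrarily large, does not appear.

\emph{Local fields.} Let $h=J\sigma$ and $r(x)=x-\tanh x$, and put
\[
\zeta_i=\sigma_i-\tanh h_i,\quad r_i=r(h_i),\quad u_i=\tanh^2h_i .
\]
The mean $\bar u=\langle u_i\rangle$ does not depend on $i$. Since $(1-J)\sigma=\zeta-r$,
\begin{equation}
\sigma=R(\zeta-r).
\label{res}
\end{equation}
Given all other spins, $\sigma_j$ has mean $\tanh h_j$, which is Callen's identity.\cite{callen} We use it as an integration by parts, in the manner of Stein's method.\cite{chat} If $\sigma^j$ is $\sigma$ with spin $j$ reversed, then for any function $\Phi$,
\begin{equation}
\langle\zeta_j\Phi\rangle=\tfrac12\big\langle(1-u_j)\,\sigma_j\,[\Phi(\sigma)-\Phi(\sigma^j)]\big\rangle .
\label{ibp}
\end{equation}
In particular,
\begin{equation}
\langle\zeta_j\sigma_i\rangle=(1-\bar u)\,\delta_{ij}.
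\label{diag}
\end{equation}

Now take $\Phi=r_i$. Reversing spin $j$ shifts $h_i$ by $-2J_{ij}\sigma_j$. Since $|\tanh w|\le1$ for $|\mathrm{Im}\,w|\le\pi/4$, Cauchy's estimate gives $|r^{(n)}|/n!\le(4/\pi)^n$ on the real line for $n\ge2$. Because $2|J_{ij}|<\pi/4$, the Taylor series converges:
\[
\langle r_i\zeta_j\rangle=\sum_{n\ge1}\frac{(-2)^{n-1}}{n!}J_{ij}^n
\big\langle r^{(n)}(h_i)\,\sigma_j^{n+1}(1-u_j)\big\rangle .
\]
Multiply by $F_{ij}/N$, sum over $i$ and $j$, and use Eq.~\eqref{power} term by term.
\begin{itemize}
\item For $n=1$ we have $r'(h_i)=u_i$. The term is $N^{-1}\langle u^{\mathsf T}(F\circ J)(\mathbf 1-u)\rangle$. Its modulus is at most $2\omega(F)\bar u$, because $\langle u\rangle=\bar u\mathbf 1$ and $u_i^2\le u_i$.
\item For $n=2$ we have $r''(h_i)^2\le4u_i$, which gives at most $2\omega(F)\kappa\sqrt{\bar u}$.
\item The terms with $n\ge3$ give at most $\omega(F)(4/\pi)\sum_{n\ge3}(8\kappa/\pi)^{n-1}\le C\omega(F)\kappa^2$.
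\end{itemize}
With $\kappa^2\le4g$, every symmetric invariant $F$ therefore satisfies
\begin{equation}
N^{-1}|\langle r^{\mathsf T}F\zeta\rangle|\le C\,\omega(F)\,(\bar u+g).
\label{key}
\end{equation}

\emph{Positivity.} Equation~\eqref{res} gives $h=B(\zeta-r)$. Substituting $h=r+\tanh h$, we find
\[
Rr=B\zeta-\tanh h .
\]
The numbers $r_i$ and $\tanh h_i$ have the same sign, so $r^{\mathsf T}Rr\le r^{\mathsf T}B\zeta$ in every configuration. By Eq.~\eqref{omega}, $\omega(B)\le Cg$. Hence
\begin{equation}
N^{-1}\langle r^{\mathsf T}Rr\rangle\le Cg\,(\bar u+g).
\label{pos}
\end{equation}

\emph{Correlations.} Let $H$ be symmetric and invariant. Equations~\eqref{res} and \eqref{diag} give the identity
\[
\langle\sigma^{\mathsf T}H\sigma\rangle=(1-\bar u)\,\mathrm{tr}(HR)-\langle(\zeta-r)^{\mathsf T}RHR\,r\rangle .
\]
By Eqs.~\eqref{key} and \eqref{pos},
\begin{multline}
\big|N^{-1}\langle\sigma^{\mathsf T}H\sigma\rangle-(1-\bar u)\,\tau(HR)\big|\\
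\le C\big\{\omega(RHR)+g\|R^{1/2}HR^{1/2}\|\big\}(\bar u+g).
\label{master}
\end{multline}
We make three choices of $H$.

(i) For $H=J$ we have $RHR=BR$ and $R^{1/2}HR^{1/2}=B$, so the braces are at most $Cg$. Thus $E_N=N^{-1}\langle\sigma^{\mathsf T}J\sigma\rangle$ obeys
\[
|E_N-(1-\bar u)g|\le Cg(\bar u+g).
\]
Using only $\bar u\le1$, this gives $E_N\le Cg$. But
\[
\bar u\le\langle h_i\tanh h_i\rangle=\langle h_i\sigma_i\rangle=E_N .
\]
Hence $\bar u\le Cg$, and then $|E_N-g|\le Cg^2$.

(ii) For $H=1$ we have $\omega(R^2)=\omega(R^2-1)\le Cg$, because $J$ has zero diagonal and $R^2-1=B(R+1)$. This gives $|1-(1-\bar u)\tau(R)|\le Cg^2$.

(iii) For $H=W_\alpha/z_\alpha$ we have $\|H\|\le1$ and $\tau(H^2)=1/z_\alpha$. The braces are at most $C(\sqrt{g/z_\alpha}+g)$, and (ii) lets us replace $1-\bar u$ by $1/\tau(R)$.

If $g>1/64$, the bounds stated below hold trivially, since $0\le E_N\le1$, $|q_\alpha|\le1$ and $|R_{ij}|\le\tau(R)$. Finally we apply Eq.~\eqref{transfer} along $\pm Q$ and along the axes, with $\delta/2$ in place of $\delta$. This proves the following, where $\tau$ now denotes its limit at $N\to\infty$.

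\begin{theorem}\label{dis}
Let $\lambda_+\le1-\delta$ and $g=\int\lambda^2(1-\lambda)^{-1}d\nu$. Then
\begin{gather}
|E-g|\le Cg^2,\label{energy}\\
\left|T_\alpha(Q)-\frac{\tau(W_\alpha R)}{z_\alpha\,\tau(R)}\right|
\le C\left(\frac{g^{3/2}}{\sqrt{z_\alpha}}+g^2\right).\label{kcm}
\end{gather}
The constant depends only on $\delta$. It is independent of the lattice, of $f$ and of the least eigenvalue of $J$.
\end{theorem}

The fraction in Eq.~\eqref{kcm} is the KCM formula with its sum-rule normalization. The powers $g^2$ in Eq.~\eqref{energy} and $g^{3/2}$ in Eq.~\eqref{kcm} are optimal. On the linear chain, $T=\tanh Q$ and $E=2Q\tanh Q$, whereas $g=2Q^2+6Q^4+\cdots$ and the KCM value is $Q+Q^3+\cdots$.

\subsection{Ordered regime}

Now suppose $\lambda_+\ge1+\delta$, and let $\lambda$ be the largest eigenvalue on the torus. We construct a random vector $x$ with
\begin{equation}
x_i^2\le K,\quad \mathbb Ex_i^2\le1,\quad
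\mathbb E\,x^{\mathsf T}Jx\ge(1-\delta/4)\lambda N .
\label{trial}
\end{equation}
On a Bravais lattice, take $K=2$ and the top eigenvector $x_i=\sqrt2\cos(\mathbf k\cdot\mathbf r_i+\theta)$ with uniform $\theta$.

On other lattices we use the truncated Gaussian rounding of Ref.~\onlinecite{cw}. Let $\xi$ be an isotropic Gaussian vector in the top eigenspace. By transitivity we can normalize it so that $\mathbb E\xi_i^2=1$ for all $i$. Let $x$ be $\xi$ clipped to $[-\sqrt K,\sqrt K]$, so that $\mathbb E(\xi_i-x_i)^2\le e^{-K/2}$. Testing $J$ on vectors supported on two sites gives $|J_{ij}|\le\lambda$, hence $\|J\|\le z\lambda$. Since $J\xi=\lambda\xi$,
\[
\mathbb E\,x^{\mathsf T}Jx\ge\lambda N\big(1-2e^{-K/4}-ze^{-K/2}\big).
\]
Thus $K=4\log(12z/\delta)$ satisfies Eq.~\eqref{trial}.

We apply the Gibbs variational principle to the product measure with means $m_i=(\delta/4K)^{1/2}x_i$. The entropy cost at a site is
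\[
\sum_{n\ge1}\frac{m_i^{2n}}{2n(2n-1)}\le\frac{m_i^2}2+\frac{m_i^4}5\le m_i^2\Big(\frac12+\frac\delta{20}\Big).
\]
Averaging over $x$ and using $1\le(1-\delta/2)\lambda_+$, we obtain
\[
\psi\ge\frac{\delta}{4K}\Big[\frac{(1-\delta/4)\lambda_+-1}2-\frac\delta{20}\Big]\ge\frac{\delta^2\lambda_+}{60K}.
\]
Together with Eq.~\eqref{chain}, this proves the next statement.

\begin{theorem}\label{ord}
Let $\mathcal K=1$ on Bravais lattices and $\mathcal K=\log(2z)$ otherwise. If $\lambda_+\ge1+\delta$, then
\begin{equation}
\lambda_+/(C\mathcal K)\le E\le\lambda_+ .
\end{equation}
\end{theorem}

By homogeneity, the same bounds hold for $E_{\max}$ at every $Q$, with an absolute constant.

\subsection{Tropical limit of the dynamical system}

We keep $f$ fixed and let the lattice, the pair classes and $Q$ depend on a parameter $t\to\infty$. The limit $N\to\infty$ is always taken first. Write
\[
[X]=\lim_{t\to\infty}\log_t|X| .
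\]
We assume that these limits exist, which can be arranged along a subsequence, and that
\begin{equation}
M_\alpha=[z_\alpha],\qquad \Omega_\alpha=[Q_\alpha]\le0
\end{equation}
are finite. The sign of each $Q_\alpha$ is fixed and arbitrary. We put $\Omega'_\alpha=[T_\alpha(Q)]$. A fixed lattice is the case $M_\alpha=0$.

Recording the signs separately avoids the shift $Q\mapsto Q+1$ and the truncation parameters of Refs.~\onlinecite{yo} and \onlinecite{sy}. On a Bravais lattice the number of $n$-step self-avoiding walks lies between $(z/2)^n$ and $z^n$. Thus for one SDF, $t^M$ plays the role of their growth rate $e^M$.

\emph{Radial component.} The lattice enters through
\begin{equation}
\ell=[\lambda_+],\qquad \Delta_Q(x)=\big[\nu\{|\lambda|\ge t^x\}\big].
\end{equation}
If $\ell>0$, Theorem~\ref{ord} gives $[E]=\ell$, because $[\mathcal K]=0$. If $\ell<0$, then $g\le2\lambda_+\to0$ and Theorem~\ref{dis} gives $E/g\to1$.

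For $\lambda\le1/2$, the integrand of $g$ is within a factor of 2 of $\min(\lambda^2,|\lambda|)$. Restricting the integral to $|\lambda|\ge t^x$ shows that $[g]\ge\Delta_Q(x)+\min(2x,x)$ for every $x$. Conversely, the region $|\lambda|\le t^{x_0}$ contributes at most $2t^{2x_0}$, and the remaining bounded range of $x$ splits into finitely many intervals of length $\epsilon$. Letting $\epsilon\to0$ and $x_0\to-\infty$ shows that $[g]$ equals the supremum of these lower bounds.

For $Q\in\mathcal P$, Eq.~\eqref{chain} gives $\|Q\|^2\le\lambda_+(Q)$. Since also $T(Q)\in\mathcal P$,
\begin{equation}
\lambda_+(T(Q))\ge\|T(Q)\|^2\ge E^2/\|Q\|^2\ge E^2/\lambda_+(Q).
\label{persist}
\end{equation}

\emph{Individual components.} Suppose $\rho=\sum_\alpha z_\alpha|Q_\alpha|<1$. Here a standard coupling argument\cite{dob} controls even very small components. Let $\bar J=\sum_\alpha|Q_\alpha|W_\alpha$ and $\bar R=(1-\bar J)^{-1}$.

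Couple the measures conditioned on $\sigma_j=+1$ and $\sigma_j=-1$ by a stationary law of the optimally coupled heat-bath dynamics. The disagreement probabilities obey $p_j=1$ and $p_k\le\sum_l\bar J_{kl}p_l$ for $k\ne j$. Hence $p_k\le\bar R_{kj}$. Since $|h_i|\le\rho$ and $|r'|\le\rho^2$ on $[-\rho,\rho]$, we have $\bar u\le\rho^2$ and
\[
|\langle r_i\sigma_j\rangle|\le\rho^2(\bar J\bar R)_{ij}.
\]
Equations~\eqref{res} and \eqref{diag} give $\langle\sigma\sigma^{\mathsf T}\rangle=(1-\bar u)R-R\langle r\sigma^{\mathsf T}\rangle$. Therefore
\begin{equation}
|\langle\sigma_i\sigma_j\rangle-R_{ij}|\le\rho^2(\bar R^2)_{ij}.
\end{equation}

For $n=(n_1,\dots,n_f)$, let $N_\alpha(n)$ be the number of walks between the ends of an $\alpha$-pair that take $n_\beta$ steps of each class $\beta$, averaged over $\alpha$-pairs. Write $Q^n=\prod_\beta Q_\beta^{n_\beta}$ and $|n|=\sum_\beta n_\beta$. Expanding both resolvents and using Eq.~\eqref{transfer}, we get
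\begin{equation}
\Big|T_\alpha-\sum_nN_\alpha(n)Q^n\Big|\le\rho^2\sum_n(|n|+1)N_\alpha(n)|Q^n| .
\end{equation}
The terms with $|n|=k$ have total modulus at most $\rho^k$, and the one-step term is $Q_\alpha$. If $[\rho]<0$, only finitely many terms matter, and the right side is negligible compared with the largest one. Collecting these results, we have the following.

\begin{theorem}\label{multi}
Let the number of pair SDFs and their signs be arbitrary.

(a) The radial gain $\chi=Q\cdot T(Q)/\|Q\|^2$ satisfies $[\chi]=[E]-\max_\alpha(M_\alpha+2\Omega_\alpha)$, where
\begin{equation}
[E]=\begin{cases}
\sup_x\{\Delta_Q(x)+\min(2x,x)\} & (\ell<0),\\
\ell & (\ell>0).
\end{cases}
\label{radial}
\end{equation}

(b) If $\ell<0$, then $[\chi]\le0$. If $\ell>0$ and $Q\in\mathcal P$, then $[\chi]\ge0$, and $\ell$ does not decrease under $T$.

(c) If $\max_\alpha(M_\alpha+\Omega_\alpha)<0$, then
\begin{equation}
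\Omega'_\alpha=\max_n\Big\{[N_\alpha(n)]+\sum_\beta n_\beta\Omega_\beta\Big\},
\label{maxplus}
\end{equation}
provided that all maximizing monomials $Q^n$ have the same sign. This is then the sign of $T_\alpha$.
\end{theorem}

Part (b) uses $g\le2\|Q\|^2$ for $\ell<0$ and Eq.~\eqref{persist} for $\ell>0$. The proviso in (c) holds whenever the maximizer is unique, and whenever all $Q_\beta$ are positive.

Equation~\eqref{radial} gives the linear--nonlinear diagram of the radial component for any $f$: the tropically linear region is $[\chi]=0$. On a fixed lattice, Eq.~\eqref{maxplus} covers the whole orthant $\Omega_\alpha<0$ and is a shortest-path rule. For the first and second neighbor pairs on fcc it reads
\[
(\Omega_1,\Omega_2)\mapsto(\Omega_1,\max\{\Omega_2,2\Omega_1\}).
\]

\emph{A single SDF.} For $f=1$ we have $E=zQT(Q)$, so Eq.~\eqref{radial} determines the map itself. Let $\nu_W$ be the distribution of the eigenvalues $w$ of $W$, and let $w_{\min}$ be the least one. Put
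\[
M=[z],\quad L=[w_{\min}],\quad \Delta(x)=\big[\nu_W\{|w|\ge t^x\}\big].
\]
Then $0\le L\le M$. We have $\ell=M+\Omega$ for $Q>0$ and $\ell=L+\Omega$ for $Q<0$. If $\Omega<-M$, all eigenvalues of $J$ tend to zero and $g/(zQ^2)\to1$. Since $\Omega'=[E]-M-\Omega$, we arrive at the following.

\begin{theorem}\label{single}
For one SDF, $T$ preserves the sign of $Q$. For $Q>0$,
\begin{equation}
\Omega_{a+1}=\begin{cases}
\Omega_a & (\Omega_a<-M),\\
0 & (\Omega_a>-M),
\end{cases}
\end{equation}
and for $Q<0$,
\begin{equation}
\Omega_{a+1}=\begin{cases}
\Theta(\Omega_a) & (\Omega_a<-L),\\
L-M & (\Omega_a>-L),
\end{cases}
\end{equation}
where
\begin{equation}
\Theta(\Omega)=\sup_x\{\Delta(x)+\min(\Omega+2x,x)\}-M .
\end{equation}
\end{theorem}

At the break points the exponents alone need not determine the image. For example, $Q=1/(2z)$ and $Q=2/z$ give $\Omega'=-M$ and $\Omega'=0$.

The map is bounded and has no free parameter. On its branch, $\Theta(\Omega)\le\min(\Omega,L-M)$ by Theorem~\ref{multi}(b) and Eq.~\eqref{chain}, and $\Theta(\Omega)=\Omega$ for $\Omega<-M$. Hence the linear region on the ordering side $Q<0$ is always at least as wide as on the clustering side $Q>0$. This proves the direction of the asymmetry reported in Ref.~\onlinecite{yo}. On the other hand, the linear region on the clustering side narrows as $M$ grows, contrary to the trend inferred there.

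We give three examples with nearest-neighbor pairs in dimension $d=t$.

(i) The hypercubic lattice has $M=L=1$, and the two sides have the same map.

(ii) The fcc lattice, with steps $\pm e_i\pm e_j$, has $z=2d(d-1)$ and
\[
w=2\Big(\sum_j\cos k_j\Big)^2-2\sum_j\cos^2k_j .
\]
Thus $-2d\le w_{\min}\le-2(d-1)$, so $M=2$ and $L=1$. Since $\int w^4d\nu_W=O(d^4)$, for $Q<0$ and $\Omega<-1$ we have $g=zQ^2+O(|Q|^3d^3)$. The ordering side therefore has $\Omega'=\min(\Omega,-1)$. It is linear up to $|Q|\sim z^{-1/2}$, while the clustering side is linear only up to $Q\sim z^{-1}$.

(iii) The pyrochlore lattice, the line graph of the $d$-dimensional diamond lattice, has $z=2d$. It has $d-1$ flat bands at $-2$ and two bands $d-1\pm|1+\sum_je^{ik_j}|$, so $M=1$ and $L=0$. The top band gives $\Delta(x)\ge-1$ for $x<1$, which attains the upper bound on $\Theta$. Again $\Omega'=\min(\Omega,-1)$ for $Q<0$. Here the plateau lies inside the disordered regime. On it the least eigenvalue of $J$ diverges, so Theorem~\ref{dis} is needed in full.

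\subsection{Absorption at the ordered vertex}

Let $f=1$ and $q_{\min}=\min\mathcal P$. By the remark after Theorem~\ref{ord},
\begin{equation}
|w_{\min}|/(C\mathcal K)\le z|q_{\min}|\le|w_{\min}| ,
\label{vertex}
\end{equation}
so the plateau $L-M$ is the exponent of the ordered vertex. It lies in its own branch exactly when $2L>M$. We now show that this criterion also governs the original system for all times.

For $Q<0$, Eq.~\eqref{chain} gives
\begin{equation}
0\le T(Q)-q_{\min}\le\frac{2\log2}{z|Q|}.
\label{near}
\end{equation}
Hence $T$ maps $[q_{\min},q_{\min}/2]$ into itself if $zq_{\min}^2\ge8\log2$. By Eq.~\eqref{vertex}, this holds when $w_{\min}^2\ge C\mathcal K^2z$. If $2L>M$ and $\Omega_0>-L$, then $z|Q_0q_{\min}|$ and $zq_{\min}^2$ both diverge, and Eq.~\eqref{near} keeps all later iterates at $q_{\min}(1+o(1))$.

In the opposite case, let $\eta=|w_{\min}|/\sqrt z\le1/2$ and $q_{\min}\le Q<0$, and put $s=\sqrt z\,|Q|$. Then $s\le\eta$ and $\lambda_+=\eta s\le1/4$, and
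\[
g-s^2=\int\frac{\lambda^3}{1-\lambda}\,d\nu .
\]
The positive eigenvalues contribute at most $\lambda_+^3/(1-\lambda_+)\le s^3$. For the negative ones, $\int\lambda\,d\nu=0$ and $\int\lambda^2d\nu=s^2$ give
\begin{gather*}
\int_{\lambda<0}\lambda^2d\nu\ge s^2-\lambda_+^2\ge\tfrac34s^2,\\
\int_{\lambda<0}|\lambda|(1+|\lambda|)\,d\nu\le\lambda_++s^2\le2\eta s .
\end{gather*}
By Cauchy--Schwarz,
\[
\int_{\lambda<0}\frac{|\lambda|^3}{1+|\lambda|}\,d\nu\ge\frac{9s^3}{32\eta}.
\]
Theorem~\ref{dis} gives $|E-g|\le Cs^4$ with an absolute constant. So $E\le s^2-s^3$ once $\eta$ is below an absolute constant. Along an orbit this reads $s_{a+1}\le s_a(1-s_a)$, whence $s_a\le1/a$. We have proved the following.

\begin{theorem}\label{abs}
There are absolute constants $c,C>0$ with these properties for one SDF and $q_{\min}\le Q_0<0$.

(a) If $w_{\min}^2\le cz$, in particular for large $t$ if $2L<M$, then $|Q_a|\le1/(a\sqrt z)$ for all $a\ge1$.

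(b) If $w_{\min}^2\ge C\mathcal K^2z$, then $[q_{\min},q_{\min}/2]$ is invariant. If $2L>M$ and $\Omega_0>-L$, then $Q_a/q_{\min}\to1$ as $t\to\infty$, uniformly in $a\ge1$.
\end{theorem}

Absorption at the ordered vertex is therefore not a universal property of the ASDF. It holds on hypercubic lattices of large dimension. It fails on pyrochlore lattices of large dimension, where even the orbit that starts at the vertex returns to the disordered state. The fcc family lies on the threshold $2L=M$, which the criterion does not decide.

\section{Conclusions}

We have derived the tropical limit of the ASDF dynamical system from the exact canonical average, for any number of pair SDFs on any periodic lattice with equivalent sites. The top of the spectrum separates contraction from expansion, and the distribution of eigenvalues gives the rate of contraction. For one SDF the whole map is explicit, and the threshold for absorption at the ordered vertex is $2L=M$. These results rest on a lattice-independent error bound for the KCM formula that remains valid under arbitrarily strong frustration.

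We have not treated other compositions, multisite clusters or the critical window around $\lambda_+=1$. For several SDFs beyond weak coupling, we determine the radial component, and individual components only in the disordered regime and to the accuracy of Eq.~\eqref{kcm}.

\end{document}
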